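\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{\mathbb S}
\def\RR{\mathbb R}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\tr{\operatorname{tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\title[Optimal Weyl pinching for shrinking solitons]{Complete gradient shrinking Ricci solitons\\ with optimally pinched Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all large $n$, a complete gradient shrinking Ricci soliton on which $|W|/R$ does not exceed its value on the Einstein product $\SS^{\lfloor n/2\rfloor}\times\SS^{\lceil n/2\rceil}$ is a finite quotient of some $\SS^k\times\RR^{n-k}$ or of that product. The constant is optimal and no other curvature assumption is made. A weaker form of the result holds for every $n\geq4$ and contains Catino's pinching theorem.
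\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much Weyl curvature forces a shrinking Ricci soliton of large dimension to be something other than a round cylinder. A complete manifold $(M^n,g)$ is a \emph{gradient shrinking Ricci soliton} if
$$\Ric+\nabla^2f=\lambda g$$
for a smooth function $f$ and a constant $\lambda>0$. We write $R$, $E$ and $W$ for the scalar, traceless Ricci and Weyl curvatures.

\medskip

In dimension three, and in the locally conformally flat case, the only such solitons are the finite quotients of $\RR^n$, $\SS^{n-1}\times\RR$ and $\SS^n$ (see Cao--Chen--Zhu~\cite{ccz}, Ni--Wallach~\cite{nw}, Petersen--Wylie~\cite{pw} and Z.-H.~Zhang~\cite{z1}). Catino~\cite{cat} reached the same conclusion assuming $\Ric\geq0$ and
\begin{equation}\label{catino}
|W|\,R\leq\sqrt{\tfrac{2(n-1)}{n-2}}\,\Big(|E|-\tfrac{1}{\sqrt{n(n-1)}}R\Big)^2 .
\end{equation}
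Wu--Wu--Wylie~\cite{www} observed that the Ricci assumption can be dropped. Other Weyl pinching conditions were treated in dimension four by Z.~Zhang~\cite{z2} and Cao--Ribeiro--Zhou~\cite{crz}. In another direction, Brendle--Tsiamis~\cite{bt} recently classified the shrinkers with uniformly positive isotropic curvature for all $n\geq4$.

Condition~\eqref{catino} forces $W=0$ wherever $|E|/R$ takes its value on $\SS^{n-1}\times\RR$. At an Einstein point it only allows $|W|/R$ to be of order $n^{-2}$. We will allow the order $n^{-1}$ at every point, with the best constant when $n$ is large.

\medskip

Throughout, $n\geq4$, $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Components refer to orthonormal frames, repeated indices are summed, $R_{1212}$ is a sectional curvature, and $|\cdot|$ is the full tensor norm. Our main result is the following.

\begin{teo}\label{main}
There exist an integer $n_0$ and constants $c_n>0$, $n\geq4$, with
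\begin{equation}\label{cn}
c_n=\frac1n\sqrt{\frac{2(n-2)\,n_1n_2}{(n-1)(n_1-1)(n_2-1)}}\qquad\text{for }n\geq n_0,
\end{equation}
such that every $n$--dimensional complete gradient shrinking Ricci soliton satisfying
\begin{equation}\label{pinching}
|W|\,R\leq\max\Big\{c_nR^2,\ \sqrt{\tfrac{2(n-1)}{n-2}}\,\Big||E|^2-\tfrac{1}{n(n-1)}R^2\Big|\Big\}
\end{equation}
is a finite quotient of $\RR^n$, of $\SS^k\times\RR^{n-k}$ with $n/2\leq k\leq n$, or of the Einstein product $\SS^{n_1}\times\SS^{n_2}$.
\end{teo}

The proof needs the following algebraic inequality. For large $n$ the constant in common use, which goes back to Huisken~\cite{hu}, is $5/2$.

\begin{teo}\label{cubic}
Every algebraic Weyl tensor satisfies
\begin{equation}\label{cubicineq}
2W_{ijkl}W_{ipkq}W_{jplq}+\tfrac12W_{ijkl}W_{klpq}W_{pqij}\leq\tfrac1{\sqrt2}\,|W|^3 .
\end{equation}
For $n\geq n_0$ the constant can be replaced by $1/(nc_n)$. Equality then holds exactly when, in some frame, $W$ is a nonnegative multiple of the Weyl tensor of $\SS^{n_1}\times\SS^{n_2}$.
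\end{teo}

\begin{rem}
The second entry in~\eqref{pinching} is at least the right side of~\eqref{catino}. Among the non--flat models, only $\SS^n$ and $\SS^{n-1}\times\RR$ satisfy the bound given by that entry. So Theorem~\ref{main} contains the theorem of~\cite{cat} for every $n\geq4$.
\end{rem}

\begin{rem}
The number~\eqref{cn} is the value of $|W|/R$ on $\SS^{n_1}\times\SS^{n_2}$. Hence for $n\geq n_0$ the condition $|W|<c_nR$ leaves only round spheres and cylinders, and no larger constant does so. Similarly, for $n\geq n_0$, the condition
$$|W|<\frac{2R}{(n-2)\sqrt{(n-1)(n-3)}}$$
leaves only the quotients of $\SS^n$ and $\SS^{n-1}\times\RR$, and $\SS^{n-2}\times\RR^2$ shows that this is optimal.
\end{rem}

\begin{rem}
We do not compute $n_0$, and for $n<n_0$ our $c_n$ is neither explicit nor optimal. Some restriction on $n$ is necessary, since $\mathbb{CP}^2$, $\mathbb{CP}^2\times\RR$ and $\mathbb{CP}^3$ satisfy $|W|\leq c_nR$ with the value~\eqref{cn}.
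\end{rem}

\begin{rem}
The extremal role of $\SS^{n_1}\times\SS^{n_2}$ in Theorem~\ref{cubic} was conjectured by B\"ohm and Wilking (see~\cite[Conjecture A]{po}). They also announced that $|W|\leq c_nR$ is preserved by the Ricci flow in large even dimensions~\cite{bw2}, which implies the inequality in those dimensions. We know of no published proof, and we do not use their announcement.

Applying a weighted Liouville theorem to a scale invariant curvature ratio is the method of~\cite{nw,pw,cat}; convex functions of the curvature were used for a similar purpose by Beitz~\cite{be}. The ratio used here is, up to an affine change, $|\Rm|^2/|\Ric|^2$.
\end{rem}

\section{Proof of Theorem~\ref{cubic}}

For algebraic curvature tensors we use $\la T,T'\ra=\frac14T_{ijkl}T'_{ijkl}$ and $\|T\|=\frac12|T|$, and $T_W$ denotes the Weyl part of $T$. The tensor $T$ acts on symmetric tensors by $(S_Th)_{ik}=T_{ijkl}h_{jl}$ and on two--forms by $(A_T\omega)_{ij}=\frac12T_{ijkl}\omega_{kl}$. If $h\wedge k$ is half of the Kulkarni--Nomizu product, then
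$$\la T,h\wedge k\ra=\tfrac12\la S_Th,k\ra,\qquad \|h\wedge k\|^2=\tfrac14\big(|h|^2|k|^2+\la h,k\ra^2-2|hk|^2\big).$$
Let
$$Q(T)_{ijkl}=\tfrac12T_{ijpq}T_{klpq}+T_{ipkq}T_{jplq}-T_{iplq}T_{jpkq},\qquad C(T)=\la Q(T),T\ra .$$
The left side of~\eqref{cubicineq} is $4C(W)$. We recall from~\cite{hu,bw1} that the polarization of $\la Q(T),T'\ra$ is a symmetric trilinear form, that $Q$ preserves Weyl tensors, and that
\begin{equation}\label{QW}
Q(W+2B\wedge g)_W=Q(W)+(n-2)(B\wedge B)_W
\end{equation}
for symmetric $B$. By the Bianchi identity, the operator $T_{ijkl}$ from the indices $(j,l)$ to $(i,k)$ is $S_T\oplus A_T$. This gives
\begin{equation}\label{traces}
\tr S_T^2=3\|T\|^2,\qquad\tr A_T^2=\|T\|^2,\qquad C(T)=\tfrac12\tr S_T^3+\tfrac32\tr A_T^3 .
\end{equation}
The same identity gives $Q(T)_{ijij}=\sum_{p,q}(T_{ipiq}T_{jpjq}+T_{ijpq}^2-T_{ipjq}^2)$ for fixed $i,j$. Hence, for diagonal $h$ and $k$,
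\begin{equation}\label{theta}
\la S_{Q(T)}h,k\ra=\la S_Th,S_Tk\ra+\Theta_T(h,k),\qquad\Theta_T(h,k)=\sum_{i,j,p,q}h_ik_j\big(T_{ijpq}^2-T_{ipjq}^2\big).
\end{equation}
Constants implied by $O(\cdot)$, and rates implied by $o(\cdot)$, do not depend on $n$.

\medskip

We first study $C$ near the tensors $(h\wedge h)_W$. Let $W$ be a Weyl tensor with $\|W\|=1$, and let $h$ be a traceless symmetric tensor with $|h|=1$. Write $h^2=\frac1ng+\sigma h+j$, where $\sigma=\tr h^3$ and $j\perp g,h$. With $\mu=\frac{(n-2)^2}{n(n-1)}\in[\frac13,1)$ and $\kappa=\frac1n\sqrt{2(n-1)(n-2)}$, set
$$\zeta=\frac{\sigma}{\sqrt\mu},\quad\delta=\frac{|j|^2}{\mu},\quad V=\sqrt{\tfrac{2(n-1)}{n-2}}\,(h\wedge h)_W,\quad\Gamma=\frac{C(W)}{\kappa},\quad L=\la W,V\ra .$$
The Weyl part of $h\wedge h$ is $U=h\wedge h+\frac2{n-2}h^2\wedge g-\frac{1}{(n-1)(n-2)}g\wedge g$, and $Q(h\wedge h)=h\wedge h-2h^3\wedge h+h^2\wedge h^2$. Using~\eqref{QW} we find
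\begin{align}
S_Uh&=\tfrac{n-2}{n-1}(1-\zeta^2)h-\tfrac n{n-2}(\sigma j+hj),\label{SU}\\
Q(U)&=\tfrac{n-2}{n}(1-\zeta^2)U+\big(\tfrac{n-3}{n-2}\,j\wedge j-\tfrac{2\sigma}{n-2}\,h\wedge j-2\,h\wedge hj\big)_W.\label{QU}
\end{align}
Since $\la hj,h\ra=|j|^2$, equation~\eqref{SU} gives
\begin{equation}\label{normV}
\|V\|^2=1-\zeta^2-\delta=1-\mu^{-1}\big(\tr h^4-\tfrac1n\big).
\end{equation}
We can therefore write
$$\Lambda=\sqrt{1-\zeta^2},\qquad L=\Lambda\cos\psi,\qquad\psi\in[0,\pi],$$
taking $\psi=\pi/2$ if $\Lambda=0$. If $\sin\psi=0$, then $\delta=0$, so $h$ has two distinct eigenvalues, and $W$ is a multiple of $V$.

Conversely, suppose $h$ has two eigenvalues, of multiplicities $k,n-k\geq2$. Then $V/\Lambda$ is the normalized Weyl tensor of $\SS^k\times\SS^{n-k}$, and by~\eqref{QU} it has
\begin{equation}\label{two}
\Gamma=\Lambda=\frac n{n-2}\sqrt{\frac{(k-1)(n-k-1)}{k(n-k)}} .
\end{equation}
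This is largest for $k=n_1,n_2$. We call that value $\Lambda_n$; it equals $1$ for even $n$, and $\Lambda_n^{-2}=1+\frac{4}{n^2(n-3)}$ for odd $n$.

\begin{lemma}\label{local}
There is an absolute constant $K$ such that $\Gamma-L\leq K\sin^2\psi$. Moreover, as $\tr h^4+\psi\to0$,
$$\Gamma-L\leq\big(\tfrac12+o(1)\big)\sin^2\psi ,$$
and $\Gamma-L=-(1+o(1))\sin^2\psi$ if $h$ is an eigenvector of $S_W$.
\end{lemma}

\begin{proof}
Since $\Gamma=O(1)$, we may assume $\Lambda>0$. The number $m=(\tr h^4)^{1/4}$ bounds $|h_i|$, $|\sigma|$, $|j|$ and $n^{-1/2}$. From~\eqref{SU}, \eqref{QU} and the formula for $U$,
$$\kappa^{-1}Q(V)=\Lambda^2V+Y,\qquad\|Y\|=O(m\sqrt\delta),\qquad\la Y,V\ra=(-2+O(m))\,\delta .$$
Put $r=L/\Lambda^2$, $D=W-rV$, $d=\|D\|$ and $e=|r|\sqrt\delta$. Then $\la V,D\ra=r\delta$ and $d^2+e^2=\sin^2\psi$. Expanding $C(rV+D)$,
\begin{equation}\label{expand}
\Gamma-L=L(e^2-d^2)+r^2\la Y,rV+3D\ra+\kappa^{-1}\la Q(D),3rV+D\ra .
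\end{equation}
As $|r|\leq1/\Lambda$ and $\|rV\|\leq1$, the right side is $O(\Lambda^{-1}\sin^2\psi)$.

We also have $\sin^2\psi\geq\delta/\Lambda^2$. So the first claim follows once we show that $\delta/\Lambda^2$ is bounded below when $\Lambda$ is small. Assume $\sigma>0$, and let $e_1$ be an eigenvector for the largest eigenvalue of $h$. Write
$$h=\cos\phi\,\sqrt{\tfrac n{n-1}}\big(e_1\otimes e_1-\tfrac1ng\big)+\sin\phi\;h',\qquad\phi\in[0,\pi/2],$$
with $h'$ a unit traceless tensor on $e_1^\perp$. Then $\sigma\leq h_1$ gives $\cos\phi\geq\frac23\zeta$, while
$$\zeta=\cos^3\phi-\tfrac3{n-2}\cos\phi\sin^2\phi+\mu^{-1/2}\tr(h')^3\,\sin^3\phi\leq\cos^3\phi+\sin^3\phi .$$
Thus $\phi\to0$ as $\zeta\to1$, uniformly in $n$, and $\Lambda=O(\phi)$. On the other hand $\la j,h'\ra\leq-(\sigma-\sin\phi)\sin\phi$ and $\sigma\geq\zeta/\sqrt3$. This gives the required lower bound.

Now let $\tr h^4+\psi\to0$, so that $n\to\infty$ and $L,\Lambda,r\to1$. By~\eqref{theta},
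$$\kappa^{-1}\la Q(D),V\ra=\tfrac{n}{2(n-2)}\big(|S_Dh|^2+O(m^2d^2)\big).$$
Also $\la S_Dh,h\ra=O(e^2)$. If $\perp$ denotes the component orthogonal to $h$, then~\eqref{expand} becomes
$$\Gamma-L=\tfrac32|(S_Dh)^\perp|^2-(1+o(1))\sin^2\psi .$$
We have $|(S_Dh)^\perp|\leq d$, because $\|h\wedge k\|\leq\frac12$ for every unit $k\perp h$. If $h$ is an eigenvector of $S_W$, then $(S_Dh)^\perp=-r(S_Vh)^\perp=O(me)$ by~\eqref{SU}.
\end{proof}

The next three lemmas will show that a maximizer of $C$ lies in the range of Lemma~\ref{local}. For a symmetric matrix $u$ we write $u=u_+-u_-$ with $u_\pm\geq0$ and $u_+u_-=0$.

\begin{lemma}\label{quartic}
Let $Z$ be a curvature tensor with $\|Z\|=1$ which is odd under the reflection $e_1\mapsto-e_1$. Put $u_{pq}=Q(Z)_{1p1q}$ for $p,q>1$. Then $\tr u=0$, $\tr u_-\leq\frac12$, and
$$4\|Q(Z)\|^2-\tfrac83|u_-|^2\leq\tfrac{18}5 .$$
\end{lemma}

\begin{proof}
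All indices are now greater than $1$. The tensor $X_{pij}=Z_{1pij}$ is skew in $i,j$, has zero cyclic sum, and $|X|=1$. Let $\xi_p$ be the skew matrix $(X_{pij})$, and set
$$a_{pq}=X_{pij}X_{qij},\qquad b=\sum_p\xi_p^T\xi_p,\qquad N=2b-a,\qquad t=\sum_{p,q}\tr(\xi_p\xi_q\xi_p\xi_q).$$
Then $\tr a=\tr b=1$, $u=a-b$ and $N_{pq}=2X_{ijp}X_{jiq}$.

\emph{Step 1: the norm of $Q(Z)$.} The tensor $Q(Z)$ is even, and its restriction to $e_1^\perp$ is
$$(Q_0)_{ijkl}=X_{pij}X_{pkl}+X_{ikp}X_{jlp}+X_{kip}X_{ljp}-X_{ilp}X_{jkp}-X_{lip}X_{kjp}.$$
Hence $|Q_0|^2=|a|^2+4|b|^2+|N|^2+8t_1-4t-4t_2$, where
$$t_1=X_{pij}X_{pkl}X_{ikq}X_{jlq},\qquad t_2=X_{ikp}X_{jlp}X_{liq}X_{kjq}.$$
Here $t_1=0$, since $\tr(\xi_p\xi_i\xi_j)$ is totally skew. In $t_2$ substitute $X_{liq}=X_{ilq}+X_{qil}$. The second summand contributes zero, because $X_{ikp}X_{kqj}X_{qil}$ is cyclically symmetric in $p,j,l$. Next substitute $X_{kjq}=X_{jkq}+X_{qjk}$. The first summand contributes $t$, and the second contributes $-t_2$, as one sees by exchanging $k\leftrightarrow q$ and $p\leftrightarrow l$. So $t_2=t/2$, and
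\begin{equation}\label{QZ}
4\|Q(Z)\|^2=|Q_0|^2+4|u|^2=3|N|^2+3(|a|^2-2t).
\end{equation}

\emph{Step 2: the last term of~\eqref{QZ}.} The quantity $|a|^2-2t$ is three times the squared norm of the totally skew part of $\sum\xi_p\otimes\xi_p$. The triangle inequality gives $\sqrt{|a|^2-2t}\leq\sum_p(|\xi_p|^4-2\tr\xi_p^4)^{1/2}$. By Minkowski's inequality,
$$|a|^2-2t\leq1-\varpi^2,\qquad\varpi=\sum_p(2\tr\xi_p^4)^{1/2}.$$
Choose a frame in which $N$ is diagonal, with entries $N_i$. Let $\nu_1\geq\nu_2\geq\dots$ be the numbers $|N_i|$, padded with zeros. The nonzero eigenvalues of $\xi_p^T\xi_p$ come in equal pairs, so the trace inequality and Cauchy--Schwarz give
$$2\sum_i b_{ii}|N_i|\leq\varpi\Big(\sum_l(\nu_{2l-1}+\nu_{2l})^2\Big)^{1/2}\leq\varpi\big(2|N|^2-(\nu_1-\nu_2)^2\big)^{1/2}.$$
Therefore $\varpi^2\geq2\sum b_{ii}|N_i|-\frac12|N|^2+\frac14(\nu_1-\nu_2)^2$. Also $|u_-|^2\geq-\la u,N_+\ra-\frac14|N_+|^2$. Let $\mathcal K$ be the quantity to be estimated, and put $v=a-3b$. Since $b=N+u=-N-v$, we obtain
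\begin{equation}\label{K}
\mathcal K-3\leq\sum_{N_i>0}\big(-\tfrac{10}3u_{ii}N_i-\tfrac56N_i^2\big)+\sum_{N_i<0}\big(6v_{ii}|N_i|-\tfrac32N_i^2\big)-\tfrac34(\nu_1-\nu_2)^2 .
\end{equation}

\emph{Step 3: linear constraints.} In any frame, group the components of $X$ according to their set of indices. The diagonals of $u$ and $v$ are convex combinations of those of the normalized groups. For a group $X_{iij}=-X_{iji}$ one has $(u_{ii},u_{jj})=(\frac12,-\frac12)$ and $v\leq0$. For a group with three distinct indices, the three entries satisfy
$$\sum u_{ii}=0,\qquad\sum u_{ii}^2=\tfrac38,\qquad v_{ii}=\tfrac53u_{ii}-\tfrac23 .$$
In this case $|u_{ii}|\leq\frac12$, at most one $v_{ii}$ is positive, and $\frac53u_{ii}-u_{ll}\leq\frac76$ by Cauchy--Schwarz. It follows that, for every index $l$,
\begin{equation}\label{linear}
\sum_i(u_{ii})_-\leq\tfrac12,\qquad\sum_i(v_{ii})_+\leq\min\{\tfrac16,\tfrac12+u_{ll}\}.
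\end{equation}
In particular $\tr u_-\leq\frac12$.

\emph{Step 4.} Let $\alpha=N_l$ and $\beta$ be the two largest of the $(N_i)_+$, let $\eta$ be the largest $(N_i)_-$, and put $z=(u_{ll})_-\in[0,\frac12]$. By~\eqref{K} and~\eqref{linear},
$$\mathcal K-3\leq\tfrac{10}3\big(z\alpha+(\tfrac12-z)\beta\big)+\min\{1,3-6z\}\,\eta-\tfrac56(\alpha^2+\beta^2)-\tfrac32\eta^2-\tfrac34\big(\alpha-\max\{\beta,\eta\}\big)_+^2 .$$
The right side is largest at $z=\frac13$ or at $z=\frac12$. Use $\frac34s_+^2\geq\tau s-\frac13\tau^2$, with $\tau=\frac16$ in the first case and $\tau=\frac12$ in the second. Completing squares in $\alpha,\beta,\eta$ gives the bound $\frac13\tau^2+\frac3{10}(l_1^2+l_2^2)+\frac16l_3^2$, where $(l_1,l_2,l_3)$ is
$$(\tfrac{17}{18},\tfrac{13}{18},1)\ \text{ or }\ (\tfrac{17}{18},\tfrac59,\tfrac76)\quad\text{if }z=\tfrac13,\qquad(\tfrac76,\tfrac12,0)\ \text{ or }\ (\tfrac76,0,\tfrac12)\quad\text{if }z=\tfrac12 .$$
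The four values are $\frac{648}{1080}$, $\frac{644}{1080}$, $\frac{612}{1080}$ and $\frac{576}{1080}$. None exceeds $\frac35$.
\end{proof}

\begin{lemma}\label{gap}
Let $\|T\|=1$ and $Q(T)=\gamma T$. Every eigenvalue $s$ of $S_T$ satisfies
$$s(\gamma-s)\leq\max\{\tfrac14,\,1-\tfrac5{18}\gamma^2\}.$$
\end{lemma}

\begin{proof}
Suppose $J=s(\gamma-s)\geq\frac14$. Let $h$ be a corresponding eigenvector, diagonal and normalized so that $h_1=\max|h_i|=1$. On $e_1^\perp$ write $h=\mathrm{Id}-2\Pi$, so that $0\leq\Pi\leq\mathrm{Id}$. Let $T_0$ be the restriction of $T$ to $e_1^\perp$, and let $B_{pq}=T_{1p1q}$. Let $\sqrt w\,Z$ be the odd part of $T$, with $Z$ and $u$ as in Lemma~\ref{quartic}. Then $\|T_0\|^2+w+|B|^2=1$. Equation~\eqref{theta} with $k=e_1\otimes e_1$ reads
$$J=\la\mathrm{Id}-2\Pi,\,wu+B^2\ra-|B|^2=w\tau-2\la\Pi,B^2\ra,\qquad\tau=-2\la\Pi,u\ra\leq1 .$$
So $w,\tau>0$ and
$$\|T_0\|^2+\la\mathrm{Id}+2\Pi,B^2\ra\leq1-J/\tau .$$
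Pairing $Q(T)=\gamma T$ with $Z$ and using parity, we get $\gamma=2\la Q(Z),T\ra=2\la Q_0,T_0\ra+2\la u,B\ra$. Since $(\mathrm{Id}+2\Pi)^{-1}\leq\mathrm{Id}-\frac23\Pi$, Cauchy--Schwarz gives
$$\gamma^2\leq\big(4\|Q(Z)\|^2-\tfrac83\la\Pi,u^2\ra\big)(1-J/\tau).$$
Moreover $\la\Pi,u^2\ra\geq|u_-|^2-\frac12\la\mathrm{Id}-\Pi,u_-\ra\geq|u_-|^2-\frac14(1-\tau)$. By Lemma~\ref{quartic},
$$\gamma^2\leq\big(\tfrac{18}5+\tfrac23(1-\tau)\big)(1-J/\tau)\leq\tfrac{18}5(1-J).$$
The last step uses $J/\tau\geq J+J(1-\tau)$ and $J\geq\frac14$.
\end{proof}

\begin{lemma}\label{forms}
Let $\|T\|=1$ and $Q(T)=\gamma T$. Every eigenvalue $\rho$ of $A_T$ satisfies
$$\rho\gamma\leq1,\qquad\rho(\gamma-\rho)\leq\tfrac16+\tfrac13\big(\tr S_T^4\big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $\omega$ be a corresponding eigenvector with $\omega_{ij}\omega_{ij}=2$. Use a unitary basis $z_i$ of $\mathbb C^n$ with $\omega z_i=\sqrt{-1}\,\omega_iz_i$. The nonzero $\omega_i$ come in opposite pairs, and $\sum\omega_i^2=2$. Evaluating $Q(T)=\gamma T$ on $\omega$ gives
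\begin{equation}\label{rho}
\rho(\gamma-\rho)=-\tfrac12\sum\omega_i\omega_k|T_{ijkl}|^2=-\tfrac18\sum(\omega_i+\omega_j)(\omega_k+\omega_l)|T_{ijkl}|^2 .
\end{equation}
We have $|\omega_i+\omega_j|\leq\sqrt2$ for $i\neq j$. The components with $\omega_i+\omega_j=0$ contribute at least $\rho^2$ to $\|T\|^2$. So~\eqref{rho} is at most $1-\rho^2$, which is the first claim.

For fixed $i,k$, the matrix $(T_{ijkl})$ has symmetric part $\Sigma_{ijkl}=\frac12(T_{ijkl}+T_{ilkj})$ and skew part $\frac12T_{ikjl}$. By the Bianchi identity,
$$3|T_{ikjl}|^2+4|\Sigma_{ijkl}|^2=2\big(|T_{ijkl}|^2+|T_{iklj}|^2+|T_{iljk}|^2\big),$$
and the right side is totally symmetric. Let $P_{ijkl}$ be the second elementary symmetric function of $\omega_i,\omega_j,\omega_k,\omega_l$. Then~\eqref{rho} equals
$$-\tfrac13\sum\omega_i\omega_k|\Sigma_{ijkl}|^2-\tfrac1{24}\sum P_{ijkl}|T_{ijkl}|^2 .$$
Now $-2P_{ijkl}\leq\omega_i^2+\omega_j^2+\omega_k^2+\omega_l^2$, which is at most $2$ plus the contribution of repeated indices. So the second term is at most $\frac16+\frac1{12}\sum\omega_i^2|T_{ijil}|^2$. The last sum is absorbed by the part $i=k$ of the first term. What remains of the first term is at most
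$$\tfrac13\sum_{\omega_i>0>\omega_k}|\omega_i\omega_k|\,|S_Tz_{ik}|^2,\qquad z_{ik}=\tfrac1{\sqrt2}(z_i\otimes z_k+z_k\otimes z_i).$$
The $z_{ik}$ are orthonormal, and $\sum\omega_i^2\omega_k^2=1$ over this range. Cauchy--Schwarz completes the proof.
\end{proof}

We can now prove Theorem~\ref{cubic}. In each dimension let $W$ maximize $C$ among Weyl tensors with $\|W\|=1$, and put $\gamma=C(W)$. Then $Q(W)=\gamma W$ and $\gamma\geq\kappa\Lambda_n\to\sqrt2$. Write $S=S_W$. Let $s>0$ and $\rho>0$ be the largest eigenvalues of $S$ and $A_W$, and let $-\nu$ be the smallest eigenvalue of $S$. Let $h$ be a unit eigenvector for $s$; it is traceless because $Sg=0$. We claim that
\begin{equation}\label{claim}
s\to\sqrt2\quad\text{and}\quad\tr h^4\to0\qquad\text{as }n\to\infty .
\end{equation}
All the numbers involved are bounded. We pass to an arbitrary subsequence along which they converge, and use the same symbols for the limits. Put $s_0=\sqrt2/3$. By Lemma~\ref{gap}, $s(\sqrt2-s)\leq\frac49$, so either $s\leq s_0$ or $s\geq2s_0$.

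Suppose $s\leq s_0$, and put $t=\rho-s_0$. By~\eqref{traces}, $\sqrt2\leq\frac12\tr S^3+\frac32\rho$, and so
$$0\leq\tr\big((s_0-S)S^2\big)=3s_0-\tr S^3\leq3t .$$
Lemma~\ref{forms} gives $\rho\leq1/\sqrt2$, that is $t\leq s_0/2$. Hence $\nu^2(s_0+\nu)\leq1/\sqrt2$, which forces $\nu<0.77<s_0+0.3$. Consequently $S^2-s_0^2\leq0.3\,(s_0-S)$, and $\tr S^4\leq\frac23+0.9\,t$. Lemma~\ref{forms} now yields the contradiction
$$\tfrac49+0.23\,t\leq\rho(\sqrt2-\rho)\leq\tfrac16+\tfrac13\sqrt{\tfrac23+0.9\,t}<\tfrac49+0.19\,t .$$

Thus $s\geq2s_0$. In a frame diagonalizing $h$,
$$\Theta_W(h,h)=\tfrac14\sum W_{ijkl}^2\big(2h_ih_j+2h_kh_l-(h_i+h_j)(h_k+h_l)\big).$$
Group the components according to their indices. A component $W_{ijil}$ has coefficient $-(h_i-h_j)(h_i-h_l)\leq\frac14(h_j-h_l)^2$, which is nonpositive if $j=l$. For four distinct indices, the three independent components sum to zero. Their weighted average coefficient therefore has the form
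$$\theta_1(h_ih_j+h_kh_l)+\theta_2(h_ih_k+h_jh_l)+\theta_3(h_ih_l+h_jh_k),\qquad|\theta_a|\leq1,\quad\sum\theta_a=0 .$$
This quadratic form has eigenvalues $0,\theta_1,\theta_2,\theta_3$. With $\chi=\tr h^4$, any four of the $h_i^2$ sum to at most $\min\{1,2\sqrt\chi\}$. Hence
$$s(\gamma-s)\leq\min\{1,2\sqrt\chi\}\Big(1-\sum_{i<j}W_{ijij}^2\Big).$$
Also $s=\sum W_{ijij}h_ih_j$ gives $s^2\leq2(1-\chi)\sum_{i<j}W_{ijij}^2$. In the limit,
$$\sqrt2\leq s+\min\{1,2\sqrt\chi\}\Big(\frac1s-\frac s{2(1-\chi)}\Big),\qquad2s_0\leq s\leq\sqrt{2(1-\chi)} .$$
The right side of the first inequality is convex in $s$. At $s=2s_0$ it is smaller than $\sqrt2$, because
$$\min\{1,2\sqrt\chi\}\Big(\tfrac34-\tfrac1{3(1-\chi)}\Big)<\tfrac13 .$$
Indeed, the left side is at most $\frac{11}{36}$ for $\chi\geq\frac14$, and it is less than $2\sqrt\chi\,(\frac5{12}-\frac\chi3)\leq\frac13$ for $0<\chi\leq\frac14$. At the other endpoint the value is $\sqrt{2(1-\chi)}$. So $\chi=0$ and $s=\sqrt2$, which proves~\eqref{claim}.

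Next we check that $\|V\|\leq\Lambda_n$ for every $h$ when $n\geq7$. By~\eqref{normV}, this means that $\tr h^4$ is smallest when $h$ has two eigenvalues, of multiplicities $n_1$ and $n_2$. After a change of sign, $h$ has at most $n_1$ positive eigenvalues; let $\beta$ be the sum of their squares. The negative eigenvalues have absolute sum at most $\sqrt{n_1\beta}$, so H\"older's inequality gives
$$\tr h^4\geq\frac{\beta^2}{n_1}+\frac{(1-\beta)^3}{n_1\beta}=\frac1{n_1}\Big(\frac1\beta-3+3\beta\Big).$$
This is decreasing for $\beta\leq n_2/n$, as $n_2/n<1/\sqrt3$. If instead $\beta\geq n_2/n$, we use $\tr h^4\geq\beta'^2/n_1+(1-\beta')^2/n_2$, where $\beta'\geq\beta$ is the sum of the $n_1$ largest $h_i^2$. This is increasing in $\beta'$. At $n_2/n$ both bounds equal $(n_1^3+n_2^3)/(n^2n_1n_2)$, which is the required value.

By~\eqref{claim} we have $L\to1$ and $\psi\to0$. For large $n$, Lemma~\ref{local} therefore gives
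$$\Lambda_n\leq\Gamma\leq L-\tfrac12\sin^2\psi\leq\Lambda_n-\tfrac12\sin^2\psi .$$
Hence $\psi=0$ and $\Gamma=\Lambda=\Lambda_n$, and by~\eqref{two} $W$ is the normalized Weyl tensor of $\SS^{n_1}\times\SS^{n_2}$. Since $\frac12\kappa\Lambda_n=1/(nc_n)$, this is the sharp statement. Extending a Weyl tensor by zero to a large dimension gives $C(W)\leq\sqrt2\,\|W\|^3$ for all $n$, which is~\eqref{cubicineq}. \qed

\section{Proof of Theorem~\ref{main}}

We start from the standard equations (see~\cite{ha} and~\cite[Section 2]{bw1}).

\begin{lemma}\label{formulas}
On a gradient Ricci soliton, $\Delta_f\Rm=2\lambda\Rm-2Q(\Rm)$, where $\Delta_f=\Delta-\nabla_{\nabla f}$. The scalar, traceless Ricci and Weyl parts of $Q(\Rm)$ are
$$|\Ric|^2,\qquad S_WE+\tfrac{n-2}{n(n-1)}RE-\tfrac2{n-2}\big(E^2-\tfrac1n|E|^2g\big),\qquad Q(W)+\tfrac1{n-2}(E\wedge E)_W .$$
\end{lemma}

A complete shrinker has $R\geq0$ by~\cite{chen}, and by~\cite[Theorem 3]{prs} it is the flat $\RR^n$ unless $R>0$. We assume $R>0$ from now on. Set
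$$\mathcal W=\sqrt{\tfrac{(n-1)(n-2)}2}\,\frac WR,\qquad\mathcal E=\sqrt n\,\frac ER,\qquad x=|\mathcal W|,\qquad y=|\mathcal E|,\qquad\eps=\frac1{\sqrt{n-1}} .$$
We use the notation of Section~2 for $W/\|W\|$ and $h=-E/|E|$, choosing them arbitrarily where $W$ or $E$ vanishes. By Theorem~\ref{cubic}, $\Gamma\leq\sqrt2/\kappa<\frac53$ for all $n$, and $\Gamma\leq\Lambda_n\leq1$ for $n\geq n_0$. We will enlarge $n_0$ a few more times.

Let $\theta=\min\{\frac14,\frac1{4K}\}$, with $K$ from Lemma~\ref{local}. Put $\theta_n=\theta$ for $n<n_0$ and $\theta_n=1/\Lambda_n$ for $n\geq n_0$, and define $c_n=\theta_n\sqrt{2/((n-1)(n-2))}$. This agrees with~\eqref{cn}, and~\eqref{pinching} reads
\begin{equation}\label{hyp}
x\leq\max\big\{\theta_n,\ \tfrac1n|(n-1)y^2-1|\big\}.
\end{equation}
With $\varphi=f-\log R^2$, Lemma~\ref{formulas} gives $\Delta_\varphi(\Rm/R)=-\frac2R\big(Q(\Rm)-\frac{|\Ric|^2}R\Rm\big)$. Therefore
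\begin{equation}\label{bochner}
\Delta_\varphi x^2=2|\nabla\mathcal W|^2-\tfrac{4R}n\,x\dot x,\qquad\Delta_\varphi y^2=2|\nabla\mathcal E|^2-\tfrac{4R}n\,y\dot y,
\end{equation}
where we abbreviate
\begin{equation}\label{ode}
\dot x=\Gamma x^2+Ly^2-x(1+y^2),\qquad\dot y=y\big((1+\eps^2)Lx+2\eps\zeta y-\eps^2-y^2\big).
\end{equation}
The following estimate is the heart of the proof.

\begin{prop}\label{key}
Suppose that at some point one of the following holds:
$$\text{\rm(a) }\ x\leq\theta;\qquad\text{\rm(b) }\ nx+(n-1)y^2\leq1;\qquad\text{\rm(c) }\ n\geq n_0\text{ and }x\leq1 .$$
Then
$$\mathcal D=(1+y^2)\,x\dot x+(1-x^2)\,y\dot y\leq0 .$$
If $\mathcal D=0$ and $x=1$, then $\Gamma=1$. If $\mathcal D=0$ and $x<1$, then either $x=y=0$, or $E$ has two distinct eigenvalues and $W$ is a multiple of $(E\wedge E)_W$.
\end{prop}

\begin{proof}
Put $H=\eps^2(1-x^2)y^2$. By~\eqref{ode}, $\mathcal D=\alpha_1\Gamma+\alpha_2L+\alpha_3\zeta-G$, where
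\begin{align*}
\alpha_1&=x^3(1+y^2),&\alpha_2&=x\big(y^4+(2-x^2)y^2+H\big),\\
\alpha_3&=2\eps(1-x^2)y^3,&G&=x^2+y^4+2x^2y^2+H .
\end{align*}
With $\alpha=\alpha_1+\alpha_2$ and $d=x^2-y^4+H$, direct expansion shows that
\begin{equation}\label{squares}
G^2-\alpha^2-\alpha_3^2=(1-x^2)\,d^2,\qquad G-\alpha=(1-x)\big((x-y^2)^2+H\big).
\end{equation}
If $y=0$, then $\mathcal D=x^2(\Gamma x-1)$. If $x=0$, then $\mathcal D=-y^2(y^2-2\eps\zeta y+\eps^2)$. If $x=1$, then $\mathcal D=(1+y^2)(\Gamma-1+y^2(L-1))$. In these cases the statement is immediate, so let $0<x<1$ and $y>0$. It suffices to show that $\mathcal D\leq0$, and that equality forces $\sin\psi=0$.

\emph{Case} (a). By~\eqref{squares},
\begin{align*}
2G(G-\alpha L-\alpha_3\zeta)&=(G\Lambda-\alpha\cos\psi)^2+(G\zeta-\alpha_3)^2+G^2-\alpha_3^2-\alpha^2\cos^2\psi\\
&\geq(G^2-\alpha_3^2)\sin^2\psi .
\end{align*}
Since $\alpha_3\leq y^4+H$, we have $G-\alpha_3\geq\alpha_1/x$. Lemma~\ref{local} then gives
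$$\mathcal D=\alpha_1(\Gamma-L)-(G-\alpha L-\alpha_3\zeta)\leq\alpha_1\Big(K-\frac1{2x}\Big)\sin^2\psi ,$$
and the factor in brackets is negative.

\emph{Case} (b). Here $4x+3y^2\leq1$ and $H-y^4\geq\eps^2y^2(nx-x^2)\geq xy^2$, so $d\geq x(x+y^2)$. As $G=d+2y^4+2x^2y^2$, it follows that
$$(2x+y^2)\,d^2\geq2x^3d+4x^3y^4+2x^4y^2\geq2x^3G .$$
Using $\Gamma<\frac53$, $L^2+\zeta^2\leq1$, \eqref{squares} and $2x+y^2\leq\frac12(1-y^2)$, we get
$$2G\mathcal D\leq\tfrac{10}3\alpha_1G-(1-x^2)d^2\leq\big(\tfrac53(2x+y^2)(1+y^2)-\tfrac{15}{16}\big)d^2<0 .$$

\emph{Case} (c). We may assume $x\geq\theta$. First we claim that there is an absolute $\zeta_0>0$ such that, for large $n$,
\begin{equation}\label{refined}
\Gamma\leq\Lambda+\tfrac14(\Lambda-L)\qquad\text{whenever }|\zeta|\leq\zeta_0 .
\end{equation}
If $\Lambda-L\geq4\zeta^2$, this follows from $\Gamma\leq1\leq\Lambda+\zeta^2$. Otherwise $\psi$ and $\delta\leq\Lambda^2-L^2$ are small, and so is $\tr h^4=\frac1n+\mu(\zeta^2+\delta)$. Lemma~\ref{local} then gives $\Gamma-L\leq(1+o(1))(\Lambda-L)$, which proves~\eqref{refined}.

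If $y^2<x^2/2$, then~\eqref{squares} gives, for large $n$,
$$\mathcal D\leq\alpha+\alpha_3-G\leq(1-x)\,x^2\big(2\eps-\tfrac14\big)<0 .$$
So let $y^2\geq x^2/2$. Since $\alpha_2\geq xy^2(1+y^2)$, we have $\alpha_2\geq\frac12\alpha_1$. For large $n$ we also have $\alpha_3\leq\eps\alpha_2/\theta<\frac12\zeta_0\alpha_2$. If $|\zeta|\geq\zeta_0$, then
$$\mathcal D\leq\alpha_1+\alpha_2(1-\tfrac12\zeta^2)+\alpha_3|\zeta|-G<\alpha-G\leq0 .$$
If $|\zeta|\leq\zeta_0$, then~\eqref{refined} and~\eqref{squares} give
$$\mathcal D\leq\alpha\Lambda+\alpha_3\zeta-G-(\alpha_2-\tfrac14\alpha_1)(\Lambda-L)\leq-\tfrac14\alpha_1(\Lambda-L).$$
This is negative unless $\psi=0$.
\end{proof}

We will combine this estimate with the following result of Petersen--Wylie~\cite[Theorem 4.2]{pw}.

\begin{teo}\label{liouville}
Let $(M,g)$ be complete with $\int_Me^{-\varphi}<\infty$. A smooth function $u\in L^2(e^{-\varphi})$ which is bounded below and satisfies $\Delta_\varphi u\geq0$ is constant.
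\end{teo}

Suppose that $\Delta_\varphi u\geq0$ holds only on the set $\{u>c\}$. Compose $u$ with a smooth convex Lipschitz function that vanishes exactly on $(-\infty,c]$. The theorem then shows that either $u\leq c$ everywhere or $u$ is constant.

By Munteanu--Sesum~\cite[Theorem 1.1]{ms}, every complete shrinker satisfies $\int_M|\Ric|^2e^{-f}<\infty$. In our notation this says that $\int_M(1+y^2)e^{-\varphi}<\infty$.

\medskip

We now show that one of two alternatives holds on all of $M$:
\begin{itemize}
\item[(I)] $\Ric/R$ is parallel, and either $g$ has constant curvature, or $E$ has two distinct eigenvalues and $W$ is a multiple of $(E\wedge E)_W$;
\item[(II)] $n\geq n_0$, $W/R$ is parallel and nonzero, and $\Gamma=\Lambda_n$.
\end{itemize}

First put $z=\sqrt{n-1}\,y$. On the set $\{z^2>1+n\theta_n\}$, condition~\eqref{hyp} gives $nx\leq z^2-1$. Therefore
$$(n-1)\,\dot y/y=nxL+2z\zeta-1-z^2\leq(1+z^2)\big(\sqrt{L^2+\zeta^2}-1\big)\leq0 .$$
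By~\eqref{bochner} and Kato's inequality, $\Delta_\varphi\sqrt{1+y^2}\geq0$ on this set. If the set is nonempty, Theorem~\ref{liouville} shows that $y$ is constant. Then~\eqref{bochner} gives $\nabla\mathcal E=0$ and $\dot y=0$, so $\sin\psi=0$ and (I) holds. We may thus assume that $z^2\leq1+n\theta_n$ on $M$. In particular $y$ is bounded, and at each point either $x\leq\theta_n$ or condition (b) holds.

Next, if $x>1$ at some point, then $n\geq n_0$. On the set $\{x>1\}$ we have $x\leq1/\Lambda_n$, and so
$$\dot x=x(\Gamma x-1)+y^2(L-x)\leq0 .$$
By~\eqref{bochner} and Theorem~\ref{liouville}, $x$ is constant, $\nabla\mathcal W=0$ and $\Gamma x=1$. This is (II).

In the remaining case $x\leq1$ on $M$, and Proposition~\ref{key} applies at every point. Consider
$$\beta=\frac{1-x^2}{1+y^2}\in[0,1],\qquad\tilde\varphi=\varphi-2\log(1+y^2).$$
From~\eqref{bochner},
$$(1+y^2)\,\Delta_{\tilde\varphi}\beta=-2|\nabla\mathcal W|^2-2\beta|\nabla\mathcal E|^2+\frac{4R\,\mathcal D}{n(1+y^2)}\leq0 .$$
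Since $y$ is bounded, $\int_Me^{-\tilde\varphi}<\infty$. Theorem~\ref{liouville}, applied to $-\beta$, shows that $\beta$ is constant. So all three terms on the right vanish. By the equality case of Proposition~\ref{key}, we get (I) if $\beta>0$ and (II) if $\beta=0$.

\medskip

In case (I), unless the curvature is constant, the universal cover splits along the eigenspaces of $E$, and the curvature tensor is invariant under the orthogonal groups of the two factors.

In case (II), Theorem~\ref{cubic} shows that $W$ is a positive multiple of $(k\wedge k)_W$, where $k$ is a traceless tensor with two eigenvalues of multiplicities $n_1$ and $n_2$. The tensor $k$ is an eigenvector of $S_W$ with eigenvalue close to $\sqrt2\,\|W\|$. This eigenvalue is simple, because $\tr S_W^2=3\|W\|^2$. Hence the eigenspaces of $k$ are parallel on the universal cover, which again splits. The mixed sectional curvatures vanish, so the Schouten tensor is a multiple of the metric on each factor. We thus have the same invariance as in case (I).

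In both cases each factor is a complete shrinker with pointwise constant sectional curvature. It is a round sphere or a Euclidean space. This follows from Schur's lemma and $R\geq0$ in dimension at least three, and from the classification of shrinkers in dimension two (see~\cite{ccz,pw}). The fundamental group of $M$ is finite by~\cite{wy}. Therefore $M$ is a finite quotient of a cylinder $\SS^k\times\RR^{n-k}$, $2\leq k\leq n$, or of an Einstein product of two spheres.

On the cylinder,
$$x^2=\frac{(n-k)(n-k-1)}{k(k-1)},\qquad y^2=\frac{n-k}k .$$
The second bound in~\eqref{hyp} holds only if $k\geq n-1$, and the first only if $k\geq n/2$. On the Einstein product $\SS^k\times\SS^{n-k}$ we have $y=0$ and $x=1/\Lambda$, with $\Lambda$ as in~\eqref{two}. So~\eqref{hyp} forces $\{k,n-k\}=\{n_1,n_2\}$. Theorem~\ref{main} is proved. \qed

\end{document}
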